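\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{cor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[satz]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ec}{\mathsf E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\jb}{\boldsymbol j}
\newcommand{\kb}{\boldsymbol k}
\newcommand{\tb}{\boldsymbol t}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\taub}{\boldsymbol\tau}
\newcommand{\cB}{\mathcal B^d_{2m}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\allowdisplaybreaks

\title[Sharp orders of adaptive Faber spline approximation]{Sharp orders of adaptive Faber spline approximation of functions with mixed regularity}
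\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of best $n$-term approximation of Besov and Triebel-Lizorkin classes of mixed smoothness with respect to the tensorized Faber spline basis of any even order $2m$. In $L_q$, $1<q<\infty$, it is $n^{-r}(\log n)^{(d-1)(r+1/2-1/\theta)_+}$. This improves the upper estimates of Byrenheid and of Derevianko and Ullrich and supplies matching lower estimates. In $L_\infty$ we find the exact power of the logarithm, which has four regimes, and we find the exact order unless $d\geq3$, $r\leq1/2$ and $\theta>1$. The lower estimates rest on random measures that annihilate the exponential tails of the basis functions. They also show that the power of the logarithm jumps at the limiting smoothness $r=2m$.
\end{abstract}

\maketitle

\section{Introduction}

We continue the study of sparse Faber representations begun by Byrenheid \cite{By} for hat functions and by Derevianko and Ullrich \cite{DU1,DU2} for splines of order $2m$. Every coefficient with respect to the tensorized Faber spline basis $\mathcal B^d_{2m}$ is computed from a bounded number of function values. This makes the basis attractive for the adaptive compression of multivariate functions. The quality of such a compression in $L_q$ is measured by the best $n$-term approximation $\sigma_n$.

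For Besov spaces of mixed smoothness the main approximation result of \cite{DU2} reads
\begin{equation}\label{old}
\sigma_n(S^r_{p,\theta}B,\cB)_q\lesssim n^{-r}(\log n)^{(d-1)(r+1-1/\theta)},\qquad \max\Big\{\frac1p,\frac1\theta-\frac1{\max\{q,1\}}\Big\}<r<2m .
\end{equation}
It is complemented by the bound $n^{-r}$ for $p<q$ and $r\leq1/\theta-1/\min\{q,1\}$. For $m=1$ these estimates are in \cite{By}, along with lower estimates in special cases. For $m\geq2$ lower estimates were left open because the basis functions have unbounded support \cite[Remark 4.10]{DU2}.

We find the sharp form of \eqref{old} for $d\geq2$, $0<p,\theta\leq\infty$ and the whole range $1/p<r<2m$. For $1<q<\infty$ we prove
$$
\sigma_n(S^r_{p,\theta}B,\cB)_q\asymp n^{-r}(\log n)^{(d-1)(r+1/2-1/\theta)_+}.
$$
In the uniform norm the exact power of the logarithm is
\begin{equation}\label{alpha}
\alpha:=\max\Big\{0,\ \ r+1-\frac1\theta,\ \ (d-1)\Big(r+\frac12-\frac1\theta\Big)+\frac12,\ \ (d-1)\Big(1-\frac1\theta\Big)+r\Big\}.
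\end{equation}
More precisely, $\sigma_n(S^r_{p,\theta}B,\cB)_\infty\asymp n^{-r}(\log n)^\alpha$, except that for $d\geq3$, $r\leq1/2$ and $\theta>1$ we only obtain $n^{-r}(\log n)^{\alpha+o(1)}$. The same holds for Triebel-Lizorkin spaces in the range treated in \cite{DU2}. For large $r$ the gain over \eqref{old} is $(\log n)^{(d-1)/2}$ in $L_q$ and $(\log n)^{(d-2)/2}$ in $L_\infty$.

A survey of the subject is given in \cite{DTU}. For wavelet dictionaries and $1<q<\infty$ the exponent $(d-1)(r+1/2-1/\theta)$ is known, see Temlyakov \cite{Te00} and Hansen and Sickel \cite{HS}. Those results use the unconditionality of wavelets in $L_q$, which Faber splines lack. The third entry in \eqref{alpha} also governs the entropy numbers in $L_\infty$ for $p,\theta\geq2$ and $r>1/2$. There the upper bounds go back to Belinsky \cite{Be}, and the lower bounds for $d\geq3$ were recently proved by Bilyk, Neumayer and Ullrich \cite{BNU}, see also \cite{MT}. These lower bounds do not give ours, since the choice of $n$ basis functions carries far more than $n$ bits. For $\theta=\infty$ the fourth entry appears in upper bounds for widths of Temlyakov and Ullrich \cite{TU}. For linear sampling of Sobolev classes with $p=q$, a logarithmic loss of sparse grids was recently removed in \cite{KNU,Du}.

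Our upper estimates use the fact that a spline wavelet has a short Faber expansion and, for $q=\infty$, Maurey's empirical method \cite{Pi}. The main new tool is needed for the lower estimates. It is a random Cantor type measure which annihilates the tails of the basis functions exactly and which, with high probability, avoids the main part of any given fine basis function. Against this measure we integrate Riesz products. For $d=2$ we follow the technique of Hal\'asz \cite{Ha}, as used by Temlyakov \cite{Te95} to prove Talagrand's small ball inequality \cite{Ta}. For $d\geq3$ we use random coefficients as in \cite{BNU}, and our estimate \eqref{second} is a counterpart of the variance estimate in that paper.

\textbf{Outline.} Section 2 recalls the basis and describes the tails of its elements. Section 3 constructs the random measures. The main theorems are stated at the beginning of Section 4 and proved in Subsections 4.1--4.3. Subsection 4.4 treats Sobolev spaces and lists what remains open. The results that we quote are collected in Appendix A.

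\textbf{Notation.} We put $\N_{-1}=\N_0\cup\{-1\}$, $a_+=\max\{a,0\}$ and $|\jb|=j_1+\dots+j_d$. Inequalities and positive parts of vectors are understood coordinatewise. For a measure $\mu$ we write $\mu(g)=\int g\,d\mu$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive constants which may depend on the fixed parameters, but not on $n$ or on the function to be approximated.

\section{The tensorized Faber spline basis}

\subsection{Definition of the basis functions}
Fix $m\in\N$. Let $N$ be the cardinal B-spline of order $2m$ with support $[0,2m]$. Let $V_j$ be the space of all sums $\sum_{k\in\Z}c_kN(2^j\cdot-k)$, with no growth condition. The Euler-Frobenius polynomial
$$
\Pi(z):=\sum_{l=0}^{2m-2}N(l+1)z^l
$$
has positive symmetric coefficients with sum $1$. Its zeros are simple, negative and different from $-1$, see \cite{Sc}. With the forward difference $\Delta_h^{2m}$, the coefficient functionals are
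$$
\lambda_{-1,k}(f)=f(k),\qquad \lambda_{j,k}(f)=\sum_{l=0}^{2m-2}(-1)^lN(l+1)\Delta^{2m}_{2^{-j-1}}f\Big(\frac{2k+l}{2^{j+1}}\Big),\quad j\in\N_0 .
$$
The basis functions are $s_{-1,k}=s_{-1,0}(\cdot-k)$ and $s_{j,k}=s_{0,0}(2^j\cdot-k)$, $j\in\N_0$. Here $s_{-1,0}\in V_0$ is the fundamental cardinal spline. The function $s_{0,0}\in V_1$ is the $m$-fold primitive of the dual Chui-Wang wavelet of order $m$, normalized by $\lambda_{0,0}(s_{0,0})=1$. For $m=1$ this is the Faber-Schauder system. Tensor products are denoted by $s_{\jb,\kb}$ and $\lambda_{\jb,\kb}$, and $\cB=\{s_{\jb,\kb}:\jb\in\N_{-1}^d,\ \kb\in\Z^d\}$.

We use the following properties, see \cite{DU1} and \cite[Section 2]{DU2}. The functions $s_{-1,0}$, $s_{0,0}$ and their first derivatives decay exponentially. The systems $(s_{j,k})$ and $(\lambda_{j,k})$ are biorthogonal, and $\lambda_{j,k}$ vanishes on $V_j$ for $j\geq0$. Every compactly supported continuous $f$ satisfies
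\begin{equation}\label{exp}
f=\sum_{\jb,\kb}\lambda_{\jb,\kb}(f)s_{\jb,\kb},
\end{equation}
where the partial sums over cubes of levels $\jb$ converge uniformly.

\subsection{Tails of the basis functions}
Let $Z_j$ be the space of those splines in $V_j$ which vanish on $2^{-j}\Z$. For $m=1$ it is trivial.

\begin{lem}\label{tails}
Let $j\in\N_0$.
\begin{itemize}
\item[(i)] Every $z\in Z_j$ satisfies $\sum_lN(l+1)z(\cdot+l2^{-j})=0$ and
$$|z(y)|\leq Ce^{-c2^j\delta}\sup_{|y'-y|\leq\delta}|z(y')|,\qquad y\in\R,\ \delta>0.$$
\item[(ii)] There is $C_0\in\N$ such that, on either side of the interval $\Gamma_{j,k}:=2^{-j}[k-C_0,k+C_0]$, the function $s_{j,k}$ coincides with an element of $Z_j+Z_{j+1}$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $j=k=0$. A spline $\sum c_kN(\cdot-k)$ lies in $Z_0$ if and only if $\sum_lN(l+1)c_{k+l}=0$ for all $k$. This gives the identity in (i). It also shows that $Z_0$ has a basis of $2m-2$ functions with $z(\cdot+1)=\zeta z$, where $\Pi(\zeta)=0$. Hence $(z(y+l))_l$ is a combination of sequences $(\zeta^l)_l$ with $|\zeta|\neq1$. The coefficient of each of them can be computed from $2m-2$ consecutive values at that end of $[y-\delta,y+\delta]$ towards which the sequence grows. This gives the estimate for large $\delta$, and for bounded $\delta$ it is trivial.

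For (ii) consider the functions $v$ with $v(k)=\lambda_{0,k}(v)=0$ for all $k\geq1$. They include $s_{0,0}$ and all elements of $Z_0$. The sequences $(v(k+1/2))_{k\geq1}$ satisfy a linear recurrence of order $2m-2$, given by the odd coefficients of $\Pi(-z)(1-z)^{2m}$, none of which is zero. If this sequence vanishes for some $z\in Z_0$, then $z\in Z_1$ by (i). But $Z_0\cap Z_1=\{0\}$, because the shift by $1$ has negative eigenvalues on $Z_0$ and positive ones on $Z_1$. Comparing dimensions, we find $z\in Z_0$ such that $s_{0,0}-z$ vanishes on $\frac12\Z\cap[1,\infty)$. From some index on, the B-spline coefficients of $s_{0,0}-z\in V_1$ then satisfy the recurrence which defines $Z_1$. The left side is treated in the same way.
\end{proof}

\section{Random measures that annihilate the tails}

The goal of this section is to construct local functionals which vanish on most basis functions. We first describe their form. Let $\ell,M\in\N$, $b=2^M$ and $\mathcal D=\{0,\dots,\ell(b-1)\}$. A \emph{mask} is a probability vector on $\mathcal D$. Suppose we are given a random mask $h$ with finitely many values, a strictly positive mask $h^*$ with $\Pp(h=h^*)>0$, and a vector $\tilde h\in\R^{\mathcal D}$.

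To every \emph{node} $(t,x)\in\N_0\times\Z$ we attach an independent copy $h^{t,x}$ of $h$. This family is the \emph{environment}. In a fixed environment we run the Markov chain which moves from $X_t=x$ to $X_{t+1}=bx+l$ with probability $h^{t,x}_l$. Put $Y=\lim_tb^{-t}X_t$. Let $\mu_{t,x}$ be the law of $Y$ for the chain started at $(t,x)$. It is supported in $I_{t,x}:=b^{-t}[x,x+\ell]$, and these intervals are nested along every path. Define
$$
\nu_{t,x}:=\sum_{l\in\mathcal D}\tilde h_l\,\mu_{t+1,bx+l}\quad\text{if }h^{t,x}=h^*,\qquad \nu_{t,x}:=0\quad\text{otherwise}.
$$
The \emph{descendants} of $(t,x)$ are the nodes, itself included, which the chain started there visits with positive probability. A node \emph{sees} a function $g$ if $\nu_{t',x'}(g)\neq0$ for one of its descendants $(t',x')$.

\begin{satz}\label{tree}
One can choose $\ell,M,h,h^*,\tilde h$ and $\varrho<1$, depending only on $m$, so that $b\geq\ell+3$ and the following holds.
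\begin{itemize}
\item[(i)] Let $X_0=0$. Under the joint law of environment and chain, $\Pp(X_t=x)\leq b^{-t}$, $\Pp(X_t\in b\Z)\geq1/b$, and $Y$ has a density bounded by $1$.
\item[(ii)] The measure $\nu_{t,x}$ annihilates polynomials of degree less than $2m$. The probability that $\nu_{t,x}(y^{2m})\geq b^{-2mt}$ is a constant $c_0>0$.
\item[(iii)] If $j<Mt$, then $(t,x)$ does not see $s_{j,k}$. If $j\geq Mt$, then
$$\sum_{x\in\Z}\Pp\big((t,x)\text{ sees }s_{j,k}\big)\leq C\varrho^{\,j/M-t}.$$
\end{itemize}
\end{satz}

\begin{rem}
Exact vanishing matters here, because the coefficients of an $n$-term approximant may be very large.
\end{rem}

We need two auxiliary statements. Let $\eta_i$ be independent with $\Pp(\eta_i=l)=N(l+1)$, and let $\kappa_j$ be the law of $\sum_{i\geq j}2^{-i}\eta_i$. By Lemma \ref{tails}(i), all translates of $\kappa_j$ annihilate $Z_i$ for $i\geq j_+$. Let $U_{j,l}$ be the uniform distribution on $2^{-j}[l,l+1]$.

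\begin{lem}\label{dual}
There are $a\in\N$ and a finite linear combination $\vartheta$ of the measures $\kappa_1*U_{a,l}$, $l\in\Z$, such that $\vartheta(N(\cdot-k))=\delta_{k,0}$ for all $k\in\Z$.
\end{lem}

\begin{proof}
Put $g(y)=(\kappa_1*U_{0,0})(N(y+\cdot))$ and $P_y(z)=\sum_kg(y-k)z^k$. For $|\operatorname{Im}w|\leq\pi$ we have
$$
\int_0^1P_y(e^w)e^{-wy}\,dy=\int_\R g(y)e^{-wy}\,dy=\Big(\frac{1-e^{-w}}w\Big)^{2m}\,\frac{e^w-1}w\,\prod_{i\geq1}\Pi(e^{2^{-i}w})\neq0,
$$
since no $e^{2^{-i}w}$ is a negative number. By continuity, the Laurent polynomials $P_y$ with dyadic rational $y$ have no common zero in $\mathbb C\setminus\{0\}$. As $P_{y+1}=zP_y$, their span is an ideal of $\R[z,z^{-1}]$, and so it contains $1$. The corresponding combination of dyadic translates of $\kappa_1*U_{0,0}$ is $\vartheta$.
\end{proof}

With this $a$ we put $\ell=(2m-2)2^a+1$ and $\varphi_{j,l}=\kappa_{j+1-a}*U_{j,l}$. This probability measure is supported in $2^{-j}[l,l+\ell]$ and annihilates $Z_i$ for $i>j-a$. Moreover,
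\begin{equation}\label{refine}
\varphi_{0,0}=\sum_lh^{(j)}_l\varphi_{j,l},
\end{equation}
where $h^{(j)}$ is the law of $2^a\sum_{i=0}^{j-1}2^i\eta_i$ plus an independent uniform element of $\{0,\dots,2^j-1\}$. For $j\geq a$ we have $c^j\leq h_l^{(j)}\leq2^{-j}$ whenever $0\leq l\leq\ell(2^j-1)$. The operator
$$
Q_jg:=\sum_k\vartheta\big(g(2^{-j}(\cdot+k))\big)N(2^j\cdot-k)
$$
reproduces $V_j$ and annihilates $Z_i$ for $i>j$. Its coefficients are local combinations of the numbers $\varphi_{j+a,l}(g)$. Let $\cZ=V_0+\sum_{j\geq1}Z_j$, where only finite sums are taken.

\begin{lem}\label{avoid}
Let $\ell_0\in\N$ and let $M$ be sufficiently large. For every set $W$ of $\ell_0$ consecutive integers there is a mask $h^W$ which vanishes on $W$ and satisfies
\begin{equation}\label{adm}
\sum_{l\in\mathcal D}h^W_l\varphi_{M,l}(w)=\varphi_{0,0}(w),\qquad w\in\cZ .
\end{equation}
\end{lem}

\begin{proof}
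Both sides of \eqref{adm} annihilate $Z_j$ for $j>M$ and depend only on $w|_{[0,\ell]}$. So \eqref{adm} is a finite linear system. Since $1\in\cZ$, a nonnegative solution is a mask. If no nonnegative solution vanishes on $W$, Farkas' lemma gives $w\in\cZ$ with
\begin{equation}\label{farkas}
w_l:=\varphi_{M,l}(w)\geq0\quad(l\in\mathcal D\setminus W),\qquad \varphi_{0,0}(w)=\sum_lh^{(M)}_lw_l<0 .
\end{equation}

First we show that $W$ stays away from the ends of $\mathcal D$. The function $g(y)=\kappa_{1-a}(w(y+\cdot))$, $y\in[0,1]$, depends only on the $V_0$-part of $w$. It therefore lies in a finite dimensional space of continuous functions which does not depend on $M$. Fix $\delta=2^{-j_1}$ so small that on this space
$$\sum_{i=0}^{1/\delta-1}\Big|\int_{i\delta}^{(i+1)\delta}g\Big|\geq4\delta\|g\|_\infty .$$
Since $\int_0^1g=\varphi_{0,0}(w)<0$, one of these integrals other than the first and the last is negative. For $M\geq j_1$ it is a nonnegative combination of numbers $w_l$ with $\operatorname{supp}\varphi_{M,l}\subset[\delta,\ell-\delta]$. Hence $W$ contains such an $l$. For large $M$, all $\varphi_{M,l}$ with $l\in W$ are then supported in $[\delta/2,\ell-\delta/2]$.

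Next we bound $w_l$ on $W$ in terms of $\|w\|:=\sum_lh_l^{(M)}|w_l|>0$. By \eqref{refine}, $\sum_lh^{(j)}_l|\varphi_{j,l}(w)|\leq\|w\|$ for $j\leq M$. The lower bound for $h^{(j)}$ gives
$$
|Q_jw|\leq C^{j+1}\|w\|\quad\text{on }[C2^{-j},\ell-C2^{-j}],\qquad 0\leq j\leq M-a .
$$
Fix $j_0$ with $C2^{-j_0}\leq\delta/4$. Since $w\in\cZ$, we have $Q_jw-Q_{j-1}w\in Z_j$. Lemma \ref{tails}(i) shows that on $[\delta/2,\ell-\delta/2]$
$$
|Q_{M-a}w|\lesssim\Big(C^{j_0}+\sum_{j>j_0}C^je^{-c2^j\delta}\Big)\|w\|\leq C_\delta\|w\| .
$$
Now $w_l=\varphi_{M,l}(Q_{M-a}w)$. So \eqref{farkas} implies $\|w\|\leq2\sum_{l\in W}h_l^{(M)}|w_l|\lesssim\ell_0C_\delta2^{-M}\|w\|$, which is impossible for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Consider the functional $\Psi(g)=\lambda_{j,2^{j-1}}(Q_{j+1}g)$. For a fixed large $j$ it is a combination of measures $\varphi_{j+1+a,l}$ supported in $[0,\ell]$. It annihilates $V_j$ and all $Z_i$ with $i>j$, and hence $\cZ$. The function $Q_{j+1}(y^{2m})-y^{2m}$ has period $2^{-j-1}$, because $Q_{j+1}$ commutes with this shift and reproduces polynomials of lower degree. Therefore $\Psi(y^{2m})=(2m)!\,2^{-2m(j+1)}\Pi(-1)\neq0$. For large $M$ we can thus write $\Psi/\Psi(y^{2m})=\sum_{l\in\mathcal D}\tilde h_l\varphi_{M,l}$.

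Apply Lemma \ref{avoid} with $\ell_0=\ell+2C_0+1$. For each $W$ that meets $\mathcal D$, let $h$ equal $h^W$ with probability $\varepsilon_0$. With the remaining probability let $h=h^*$, where $h^*$ is determined by $\E h=h^{(M)}$. For small $\varepsilon_0>0$ the vector $h^*$ is strictly positive. It satisfies \eqref{adm}, being an affine combination of solutions.

Under the joint law the steps $X_{t+1}-bX_t$ are independent with law $h^{(M)}$. Hence $X_t$ has law $h^{(Mt)}$ and $\E\mu_{t,x}=\varphi_{Mt,x}$. This gives (i).

The spaces $\cZ_t=V_{Mt}+\sum_{j>Mt}Z_j$ increase with $t$ and contain all $Z_j$, $j\geq0$. Fix the environment and $w\in\cZ_t$. By \eqref{adm}, the sequence $\varphi_{Mt',X_{t'}}(w)$, $t'\geq t$, is a bounded martingale with limit $w(Y)$. Thus $\mu_{t,x}=\varphi_{Mt,x}$ on $\cZ_t$, and consequently
\begin{equation}\label{kill}
\mu_{t,x}=0\ \text{ on }Z_j\text{ for }j\geq Mt,\qquad \nu_{t,x}=0\ \text{ on }\cZ_t .
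\end{equation}
In particular $\nu_{t,x}$ annihilates polynomials of degree less than $2m$. So the law of $b^{2mt}\nu_{t,x}(y^{2m})$ does not depend on $(t,x)$. Its mean given $h^{t,x}=h^*$ is $1$, which proves (ii).

If $j<Mt$, then $s_{j,k}\in\cZ_t$, and \eqref{kill} gives the first part of (iii). Let $t\leq t_j:=\lfloor j/M\rfloor$. Suppose that $I_{t_j,x'}$ misses $\Gamma_{j,k}$ for all descendants $(t_j,x')$ of $(t,x)$. By Lemma \ref{tails}(ii) and \eqref{kill}, both $\mu_{t_j,x'}$ and $\nu_{t_j,x'}$ then annihilate $s_{j,k}$. For earlier descendants $\nu$ is a combination of these $\mu_{t_j,x'}$, because $h^*>0$. For later ones the first part applies. Hence $(t,x)$ does not see $s_{j,k}$.

For $t'\leq t_j$ the set $W_{t'}=\{x':I_{t',x'}\cap\Gamma_{j,k}\neq\emptyset\}$ consists of at most $\ell_0$ consecutive integers. If $(t,x)$ sees $s_{j,k}$, there is thus a path of positive probability from $x\in W_t$ through $W_{t+1},\dots,W_{t_j}$. In each generation $t'$, independently and with probability at least $\varepsilon_0^{\ell_0}$, the masks forbid all steps from $W_{t'}$ to $W_{t'+1}$. This proves (iii) with $\varrho=1-\varepsilon_0^{\ell_0}$.
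\end{proof}

\section{Best $n$-term approximation with respect to Faber splines}

Let $d\geq2$ and let $K\subset\R^d$ be compact with nonempty interior. For real $n>0$ put $\sigma_n(f)_q=\inf_g\|f-g\|_{L_q(K)}$, where $g$ runs through all linear combinations of at most $n$ elements of $\cB$. The supremum over the unit ball of a space $\mathcal X$ of functions on $\R^d$ is $\sigma_n(\mathcal X,\cB)_q$. In the next two theorems $m\in\N$, $n\geq16$, $A\in\{B,F\}$ and
\begin{equation}\label{range}
0<p,\theta\leq\infty,\qquad 1/p<r<2m,\qquad\text{and, if $A=F$, also }p<\infty,\ r>1/\theta .
\end{equation}

\begin{satz}\label{main-q}
Assume \eqref{range} and let $1<q<\infty$. Then
$$
\sigma_n(S^r_{p,\theta}A,\cB)_q\asymp n^{-r}(\log n)^{(d-1)(r+1/2-1/\theta)_+}.
$$
The upper estimate holds for all $0<q<\infty$.
\end{satz}

\begin{satz}\label{main-inf}
Assume \eqref{range} and let $\alpha$ be given by \eqref{alpha}.
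\begin{itemize}
\item[(i)] If $d=2$ or $r>1/2$ or $\theta\leq1$, then
$$\sigma_n(S^r_{p,\theta}A,\cB)_\infty\asymp n^{-r}(\log n)^\alpha .$$
\item[(ii)] In the remaining case we have, for every $\varepsilon>0$,
$$
n^{-r}(\log n)^{\alpha-\varepsilon}\lesssim\sigma_n(S^r_{p,\theta}A,\cB)_\infty\lesssim n^{-r}(\log n)^\alpha\cdot
\begin{cases}1,&r<1/2,\\ (\log\log n)^{1-1/\theta},&r=1/2.\end{cases}
$$
\end{itemize}
\end{satz}

\begin{rem}
The range \eqref{range} contains the ranges of \cite[Theorems 4.1 and 4.3]{DU2} and \cite[Theorems 6.21 and 6.23]{By}. Within it, the pure rate $n^{-r}$ holds exactly for $r\leq1/\theta-1/2$ if $1<q<\infty$, and exactly for $r\leq1/\theta-1$ if $q=\infty$. For $d=2$ and $q=\infty$ the estimate \eqref{old} turns out to be sharp.
\end{rem}

\subsection{Upper order estimates}\label{upper}
Let $f$ be in the unit ball and put $L=\log n$. We may assume $q\geq2$. After multiplication by a smooth cutoff, $f$ is supported in a fixed cube. By (A1) in the appendix, the coefficients $c_{\jb,\kb}=\lambda_{\jb,\kb}(f)$ satisfy
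\begin{equation}\label{coef}
\|(a_{\jb})\|_{\ell_\theta}\lesssim1,\qquad a_{\jb}:=2^{(r-1/p)|\jb|}\|(c_{\jb,\kb})_{\kb}\|_{\ell_p}.
\end{equation}
In the $F$-case this holds after replacing $p$ by $\min\{p,\theta\}$, by the inequalities of H\"older and Minkowski. From now on we use only \eqref{coef} and $r>1/p$.

For $q=\infty$ we work with the expansion \eqref{exp}. For $q<\infty$ we expand $f$ in the spline wavelets $\psi_{\jb,\kb}$ from (A3), discard those whose support misses $K$, and call the new coefficients $c_{\jb,\kb}$ again. They also satisfy \eqref{coef}. Indeed, $\langle s_{j',k'},\psi^*_{j,k}\rangle=0$ for $j'<j$, and for $j'\geq j$
$$
2^{j}|\langle s_{j',k'},\psi^*_{j,k}\rangle|\lesssim2^{j-j'}\exp\big(-c|k-2^{j_+-j'_+}k'|\big).
$$
These matrices are uniformly bounded on $\ell_p$. With $u=\min\{1,p\}$, the new $a_{\jb}^u$ is therefore at most $C\sum_{\jb'\geq\jb}2^{-u(r-1/p)|\jb'-\jb|}a_{\jb'}^u$ in terms of the old numbers.

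In both cases the levels with $|\jb|>CL$ contribute $O(n^{-r})$ in the uniform norm, and we discard them. Level $\jb$ has fewer than $2^{|\jb|+C_1}$ nonzero coefficients, where $C_1\in\N$. Order them by decreasing modulus. For $1\leq i\leq|\jb|+C_1$, the \emph{piece} $P=(\jb,i)$ consists of the terms with rank in $[2^{|\jb|+C_1-i},2^{|\jb|+C_1-i+1})$. Let $f_P$ be their sum. Their coefficients are bounded by
$$c_P:=a_{\jb}2^{-r|\jb|+i/p}.$$

A wavelet $\psi_{\jb,\kb}$ is a compactly supported spline. By \eqref{exp} it is a combination of $O(1)$ Faber splines of each level $\jb'\leq\jb$. So in either case the number of Faber splines needed to write $f_P$ is at most
$$
C\sum_{\jb'\leq\jb}\min\{2^{|\jb|-i},2^{|\jb'|}\}\leq C'i^d2^{|\jb|-i}\leq n_P:=C_22^{|\jb|-\lfloor\gamma_0i\rfloor},
$$
where $\gamma_0$ is fixed with $1/(pr)<\gamma_0<1$. The pieces with $n_P=C_22^v$ form the \emph{layer} $v$. We have $c_Pn_P^r\lesssim a_{\jb}2^{-(\gamma_0r-1/p)i}$, and for fixed $i$ a layer contains $O(L^{d-1})$ pieces. Hence a family $\mathcal P$ of pieces taken from $T$ layers satisfies
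\begin{equation}\label{layers}
\|(c_Pn_P^r)_{P\in\mathcal P}\|_{\ell_\tau}\lesssim(TL^{d-1})^{(1/\tau-1/\theta)_+},\qquad 0<\tau<\infty .
\end{equation}

\begin{lem}\label{select}
Let $\rho>0$. If $q<\infty$, let $\gamma=1/2$ and $\mathcal L=1$. If $q=\infty$, let $\max\{1/2,1-\rho\}\leq\gamma\leq1$ and $\mathcal L=L^{1-\gamma}$. Put $1/\tau=\rho+\gamma$. Then for every family $\mathcal P$ of pieces and every $n'>0$
$$
\sigma_{2n'}\Big(\sum_{P\in\mathcal P}f_P\Big)_q\lesssim(n')^{-\rho}\,\mathcal L\,\|(c_Pn_P^\rho)_{P\in\mathcal P}\|_{\ell_\tau}.
$$
\end{lem}

\begin{proof}
Put $\beta_P=(c_Pn_P^\rho)^\tau$ and normalize so that $\sum\beta_P=1$. With $\pi_P=n'\beta_P/n_P$ we have
\begin{equation}\label{cp}
c_P=(n')^{-\rho}\beta_P^\gamma\pi_P^\rho .
\end{equation}
We keep all pieces with $\pi_P\geq1$. This costs at most $n'$ terms. If $q<\infty$, then by (A3) the sum of the other pieces has norm at most $C(\sum_{\pi_P<1}c_P^2)^{1/2}\leq C(n')^{-\rho}$.

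Let $q=\infty$. We drop the pieces with $\pi_P<1$ and $\pi_P\leq L\beta_P$. For these $\pi_P^\rho\leq\pi_P^{1-\gamma}\leq(L\beta_P)^{1-\gamma}$, so their total error is at most $C\sum c_P\leq C(n')^{-\rho}L^{1-\gamma}$.

In the remaining pieces $L\beta_P<\pi_P<1$. We keep each of their terms independently with probability $\pi_P$ and multiply it by $1/\pi_P$. The expected number of all kept terms is at most $\sum n_P\pi_P=n'$, so with probability at least $1/2$ there are at most $2n'$. From \eqref{cp}, $\gamma\geq1/2$ and $\rho+\gamma\geq1$ we get
$$
c_P/\pi_P\leq(n')^{-\rho}L^{-\gamma},\qquad c_P^2/\pi_P\leq(n')^{-2\rho}L^{1-2\gamma}\beta_P .
$$
Recall that $\sum_{\kb}|s_{\jb,\kb}|\leq C$. At a fixed point the sampling error is thus a sum of independent centered variables bounded by $C(n')^{-\rho}L^{-\gamma}$, with total variance at most $C(n')^{-2\rho}L^{1-2\gamma}$. By Bernstein's inequality it exceeds $Cu(n')^{-\rho}L^{1-\gamma}$ in modulus with probability at most $2e^{-uL}$, for every $u\geq1$. The error has Lipschitz constant at most $2^{CL}(n')^{-\rho}$. A union bound over a grid of $2^{C'L}$ points, with $u$ a large constant, completes the proof.
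\end{proof}

\begin{proof}[Proof of the upper estimates in Theorems \ref{main-q} and \ref{main-inf}]
Suppose first that $1/\theta\geq r+1/2$ and, if $q=\infty$, also $\theta\leq1$. Apply Lemma \ref{select} to all pieces with $\rho=r$, taking $\gamma=\min\{1,1/\theta-r\}$ if $q=\infty$. Then $\tau\geq\theta$. So \eqref{layers} gives the error $n^{-r}$ for $q<\infty$ and $n^{-r}L^{(r+1-1/\theta)_+}$ for $q=\infty$.

In the other cases we treat each layer $v$ separately, with $\rho$ close to $r$. By Lemma \ref{select} and \eqref{layers}, the choices $\gamma=1/2$ and $\gamma=1-\rho$ give, when they are allowed, errors of order at most
\begin{gather}
n^{-r}L^{(d-1)(r+1/2-1/\theta)}\,\mathcal L\;(2^vL^{d-1}/n)^{\rho-r}(n/n')^\rho,\label{e1}\\
n^{-r}L^{(d-1)(1-1/\theta)+r}\;(2^vL/n)^{\rho-r}(n/n')^\rho.\label{e2}
\end{gather}
If $q<\infty$ or $r>1/2$, we use \eqref{e1} and put $2^{v_0}=n/L^{d-1}$. If $q=\infty$ and $r<1/2$, we use \eqref{e2} and put $2^{v_0}=n/L$. Take $\rho=r+\varepsilon$ for $v\leq v_0$, $\rho=r-\varepsilon$ for $v>v_0$, and $n'=n2^{-\varepsilon'|v-v_0|}$, where $0<\varepsilon'<\varepsilon/(r+\varepsilon)$. Both the errors and the numbers of terms form convergent geometric series.

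Finally let $q=\infty$, $r=1/2$ and $\theta>1$. In the same way we use \eqref{e1} for $2^v<n/L^{d-1}$ and \eqref{e2} for $2^v>n/L$. There remain $T\lesssim1+(d-2)\log L$ layers. We treat them together with $\rho=\gamma=1/2$ and obtain the error $n^{-1/2}L^{1/2}(TL^{d-1})^{1-1/\theta}$. In all cases $O(n)$ terms were used, which suffices.
\end{proof}

\subsection{Lower order estimates}
Put $\Omega=[0,\ell]^d$ and $\Omega'=[-1,\ell+1]^d$. We may assume $K\supset\Omega'$. Indeed, this is achieved by a substitution $\y\mapsto2^{-j_0}(\kb_0+\y)$, which turns $s_{j,k}$ into a basis function if $j\geq j_0$ and into an element of $V_0$ otherwise. On $[-1,\ell+1]$ every element of $V_0$ is a combination of boundedly many $s_{-1,k}$. So $n$ changes only by a constant factor.

We write $\|g\|_{BV}$ for the sum of the uniform norm and the variation on $[0,\ell]$. The next lemma deals with basis functions centered outside $K$.

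\begin{lem}\label{local}
Let $g$ be an $n$-term sum. Then $g=\sum_{(\jb,\kb)\in\Lambda^+}c_{\jb,\kb}s_{\jb,\kb}$ on $\Omega$, where $|c_{\jb,\kb}|\lesssim\|g\|_{L_\infty(\Omega')}$ and, for every $\varepsilon>0$,
$$\sum_{(\jb,\kb)\in\Lambda^+}\prod_{i=1}^d\|s_{j_i,k_i}\|_{BV}^\varepsilon\leq C_\varepsilon n .$$
\end{lem}

\begin{proof}
Let $\phi$ be a continuous tensor product function supported in $\Omega'$, whose factors equal $1$ on $[-1/2,\ell+1/2]$. Apply \eqref{exp} to $\phi g$. The bound for the coefficients is clear. Call a univariate index \emph{outer} if $\lambda_{j,k}$ uses a point outside $[-1/2,\ell+1/2]$. For all other indices $\lambda_{j,k}(\phi_is_{j',k'})=\lambda_{j,k}(s_{j',k'})$. So a nonzero coefficient has an index obtained from one of the $n$ indices of $g$ by replacing some coordinates with outer indices. Let $\Lambda^+$ be the set of such indices. The norms $\|s_{j,k}\|_{BV}$ are uniformly bounded, and by exponential decay their $\varepsilon$-th powers are summable over the outer indices.
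\end{proof}

We now define the test functions. Let $G$ be a large fixed integer and $L\in G\N$. Let $\cT$ be a nonempty subset of $\{\tb\in G\N_0^d:|\tb|=L\}$ and $J=\#\cT$. Fix $\chi\in C_c^\infty(-1,\ell+1)$ with $\chi(y)=y^{2m}$ on $[0,\ell]$. Let $\mathcal R$ be the set of pairs $R=(\tb,\x)$ with $\tb\in\cT$, $\x\in b\Z^d$ and $0\leq x_i\leq\ell(b^{t_i}-1)$. For signs $\xi=(\xi_R)_{R\in\mathcal R}$ put
$$
f_\xi(\y)=\sum_{R\in\mathcal R}\xi_R\prod_{i=1}^d\chi(b^{t_i}y_i-x_i),\qquad f_*(\y)=b^{2mL}\prod_{i=1}^d\chi(y_i).
$$

\begin{prop}\label{lower}
There is $c>0$ such that the following holds for $n\leq cJb^L$.
\begin{itemize}
\item[(i)] If $1<q<\infty$, then $\sigma_n(f)_q\gtrsim J^{1/2}$ for $f=f_*$ and for every $f=f_\xi$.
\item[(ii)] If $d=2$, then $\sigma_n(f)_\infty\gtrsim J$ for the same functions.
\item[(iii)] If $d\geq3$, $\cT$ is the whole set and $L$ is large, then $\max_\xi\sigma_n(f_\xi)_\infty\gtrsim L^{d/2}$.
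\end{itemize}
\end{prop}

\begin{proof}
Take $d$ independent copies of the construction in Theorem \ref{tree}, with chains $X^i$ started at $0$ and limit $Y\in\Omega$. We write $\Ec$ for the expectation over the chains in a fixed environment, and $\|\cdot\|_s$ for the corresponding norms. The full expectation is $\E$. Put $X_{\tb}=(X^1_{t_1},\dots,X^d_{t_d})$. Let $\Ec_{\tb}$ be the conditional expectation given the $i$-th chain up to time $t_i$ for every $i$. The mixed martingale differences $D_{\tb}=\prod_i(\Ec^i_{t_i}-\Ec^i_{t_i-1})$, with $\Ec^i_{-1}=0$, are orthogonal projections whose sum is the identity. For a node $R=(\tb,\x)$ let $\nu_R=\bigotimes_i\nu^i_{t_i,x_i}$ and $\pi(R)=\Ec\,1_{\{X_{\tb}=\x\}}$.

\emph{Step 1. Good nodes.} Call $R\in\mathcal R$ \emph{active} if $\nu^i_{t_i,x_i}(y^{2m})\geq b^{-2mt_i}$ for all $i$. The measures $\nu^i_{t,x}$ have bounded total variation and $2m$ vanishing moments. By Taylor's formula, the terms of $f_\xi$ with a given $\tb'\in\cT$ contribute at most
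\begin{equation}\label{cross}
Cb^{-2m|(\tb-\tb')_+|}
\end{equation}
to $|\nu_{(\tb,\x)}(f_\xi)|$, for any node $(\tb,\x)$. If $R$ is active, the terms with $\tb'=\tb$ contribute $\xi_R$ times a number which is at least $1$. The others contribute $O(b^{-G})$ in total. For large $G$ we obtain
\begin{equation}\label{signal}
\xi_R\nu_R(f)\geq1/2\quad\text{for active }R,
\end{equation}
where $f=f_\xi$. For $f=f_*$ this is immediate if we set $\xi_R=1$.

Let $g$ be an $n$-term sum. Call $R=(\tb,\x)$ \emph{spoiled} if $g$ has a term $s_{\jb,\kb}$ such that $(t_i,x_i)$ sees $s_{j_i,k_i}$ for every $i$. If $R$ is not spoiled, then $\nu_{R'}(g)=0$ for every coordinatewise descendant $R'$ of $R$. An active node which is not spoiled is \emph{good}. In coordinate $i$, the weight $\pi(R)$ depends only on the masks of generations before $t_i$, whereas being active or spoiled depends only on the other masks. Theorem \ref{tree} therefore gives, with $c_1=(c_0/b)^d$ and for small $c$,
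\begin{equation}\label{weights}
\begin{split}
\E\sum_{R\text{ active}}\pi(R)&\geq c_1J,\\
\E\sum_{R\in\mathcal R\text{ spoiled}}\pi(R)&\leq Cnb^{-L}\sup_{\jb}\sum_{|\tb|=L,\ M\tb\leq\jb}\varrho^{|\jb|/M-L}\leq C'nb^{-L}\leq\frac{c_1J}4 .
\end{split}
\end{equation}

Put $\zeta_t^i=\tilde h_l/h^*_l$ with $l=X^i_{t+1}-bX^i_t$ if the mask at $(t,X^i_t)$ is $h^*$, and $\zeta^i_t=0$ otherwise. Then $\zeta_{\tb}=\prod_i\zeta^i_{t_i}$ is bounded by a constant $C_3$ and is a martingale difference in each coordinate. For continuous $u$,
\begin{equation}\label{repr}
\Ec_{\tb}[\zeta_{\tb}u(Y)]=\nu_{(\tb,X_{\tb})}(u).
\end{equation}

\emph{Step 2. Proof of} (i). We may assume $q\leq2$. Let $q'$ be the conjugate exponent and $u=f-g$. Put $H_{\tb}=\xi_R\zeta_{\tb}$ if $R=(\tb,X_{\tb})$ is good and $H_{\tb}=0$ otherwise, and let $H=\sum_{\tb\in\cT}H_{\tb}$. By \eqref{signal}--\eqref{repr},
\begin{equation}\label{first}
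\E[Hu(Y)]=\E\sum_{R\text{ good}}\pi(R)\xi_R\nu_R(f)\geq\tfrac38c_1J .
\end{equation}
Applying (A4) in each coordinate gives $\|H\|_{q'}\lesssim J^{1/2}$ in every environment. By H\"older's inequality and Theorem \ref{tree}(i), the left side of \eqref{first} is at most $CJ^{1/2}\|u\|_{L_q(\Omega)}$.

\emph{Step 3. Proof of} (ii). Order $\cT$ by the first coordinate, keep the notation of Step 2, and put $\Phi=\prod_{\tb\in\cT}(1+H_{\tb}/C_3)$. The $H_{\tb}$ are martingale differences of the first chain at distinct times. Hence $\Phi$ and all its subproducts are nonnegative and have mean $1$. Grouping the terms by their first and last factor, we get
$$
\Phi-1=\frac H{C_3}+\frac1{C_3^2}\sum_{t_1<t_1'}H_{\tb}H_{\tb'}\prod_{t_1<t_1''<t_1'}(1+H_{\tb''}/C_3).
$$
Put $\tb^*=(t_1',t_2)$. The summand for $\tb,\tb'$ has the form $w\zeta_{\tb^*}$, where $w=\Ec_{\tb^*}w$ and $\Ec|w|\leq C$. Moreover $w=0$ unless $(\tb,X_{\tb})$ is good. In that case its descendant $R^*=(\tb^*,X_{\tb^*})$ satisfies $\nu_{R^*}(g)=0$. With $e=t_1'-t_1\in G\N$ we have $|\nu_{R^*}(f)|\leq C(e+1)b^{-2me}$, by \eqref{cross} for $f_\xi$ and directly for $f_*$. By \eqref{repr} and \eqref{first},
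$$
2\|u\|_{L_\infty(\Omega)}\geq\E[(\Phi-1)u(Y)]\geq\frac{3c_1}{8C_3}J-CJb^{-G}.
$$
The constants do not depend on $G$, so (ii) follows if $G$ is large.

\emph{Step 4. Reduction of} (iii) \emph{to a linear problem.} Now $J\asymp L^{d-1}$. Put $\sigma=1+\max_\xi\sigma_n(f_\xi)_\infty$. We may assume $\sigma\leq L^d$. For each $\xi$ choose an $n$-term sum $g_\xi$ such that $u_\xi=f_\xi-g_\xi$ is bounded by $\sigma$ on $\Omega'$. From now on the signs are independent, uniform and independent of the environment. For a small $\varepsilon\leq1/(60d)$ consider the symmetric set
$$
\mathcal U=\Big\{u\in C(\Omega):\ |u|\leq\sigma,\ \ \sum_{\tb\in\N_0^d}e^{3\varepsilon(|\tb|-L)_+}\|D_{\tb}u(Y)\|_2^2\leq L\sigma^2\Big\}.
$$
It depends on the environment but not on $\xi$.

We claim that $\Pp(u_\xi\notin\mathcal U)\to0$ as $L\to\infty$. In one variable and for $t\geq1$, $|D_tu(Y)|$ is at most the oscillation of $u$ on $I_{t-1,X_{t-1}}$. By Theorem \ref{tree}(i) this gives $\E|D_tu(Y)|\lesssim b^{-t}\|u\|_{BV}$, which also holds for $t=0$. Apply this to the factors of each term of $f_\xi$ and of the expansion of $g_\xi$ in Lemma \ref{local}. Since $|g_\xi|\lesssim L^d$ on $\Omega'$, we obtain
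$$
\E\|D_{\tb}u_\xi(Y)\|_2^2\leq2^d\sigma\,\E|D_{\tb}u_\xi(Y)|\lesssim\sigma L^{2d}b^{L-|\tb|}.
$$
As $b\geq4$, the terms with $|\tb|>L+10d\log L$ in the definition of $\mathcal U$ have total mean $O(\sigma)$. By orthogonality the other terms sum to at most $L^{30d\varepsilon}\sigma^2\leq L^{1/2}\sigma^2$. Markov's inequality proves the claim.

Let $\phi(w)=\max\{-1,\min\{1,2w\}\}$ and
$$S(u)=\sum_{R\text{ active}}\pi(R)\,\xi_R\,\phi(\nu_R(u)).$$
Then $|S(u)|\leq J$. If $R$ is good with respect to $g_\xi$, then $\xi_R\phi(\nu_R(u_\xi))=1$ by \eqref{signal}. Thus \eqref{weights} gives $\E S(u_\xi)\geq c_1J/2$. Together with the claim, $\E\sup_{u\in\mathcal U}|S(u)|\geq c_1J/4$ for large $L$. We now redefine $H_{\tb}$ and $H$ with ``active'' in place of ``good''. The contraction principle (A5), applied in each environment, and \eqref{repr} yield
\begin{equation}\label{width}
J\lesssim\E\sup_{u\in\mathcal U}\sum_{R\text{ active}}\pi(R)\xi_R\nu_R(u)=\E\sup_{u\in\mathcal U}\Ec[Hu(Y)].
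\end{equation}

\emph{Step 5. Proof of} (iii). Define $\delta>0$ by $C_3^2\delta^2=\varepsilon(L+1)^{2-d}$, and put
$$
\Phi_\pm=\prod_{\tb\in\cT}(1\pm\delta H_{\tb}),\qquad \Xi=\tfrac12(\Phi_+-\Phi_-)-\delta H .
$$
Then $\Phi_\pm\geq0$ and $\E\Phi_\pm=1$. The expansion of $\Xi$ contains only products of at least three factors.

Fix $\tb\in\N_0^d$. Let $X'$ be a second family of chains which agrees with $X$ up to time $\tb$ and then runs independently in the same environment. Then $\|D_{\tb}\Xi\|_2^2\leq\|\Ec_{\tb}\Xi\|_2^2=\Ec[\Xi(X)\Xi(X')]$. Let $\mathcal N$ be the number of $\tb'\in\cT$ with $X_{\tb'}=X'_{\tb'}$. When we average over the signs, only pairs of products over the same set of nodes survive. Therefore
$$
\E\|D_{\tb}\Xi\|_2^2\leq\E\sum_{k\geq3}\binom{\mathcal N}k(C_3\delta)^{2k}\leq\E\big[(C_3^2\delta^2\mathcal N)^3\exp(C_3^2\delta^2\mathcal N)\big].
$$
Let $\tau_i$ be the number of steps after time $t_i$ until the two $i$-th chains are at distance at least $\ell$. After that they stay at distance at least $b\ell-\ell(b-1)=\ell$. Each step produces this distance with probability at least $c>0$ under the joint law. Indeed, the mask used by $X^i$ is $h^*$ with positive probability, and whatever the other chain does, one of the steps $0$ and $\ell(b-1)$ succeeds. So $\E e^{2\varepsilon|\taub|}\leq C$ if $\varepsilon$ is small enough.

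Every $\tb'$ counted by $\mathcal N$ satisfies $\tb'\leq\tb+\taub$. With $v=(|\tb|+|\taub|-L+1)_+$ it follows that $\mathcal N\leq\min\{v,L+1\}^{d-1}$, and hence $C_3^2\delta^2\mathcal N\leq\varepsilon v$. We arrive at
\begin{equation}\label{second}
\E\|D_{\tb}\Xi\|_2^2\lesssim L^{6-3d}\,\E\big[v^{3(d-1)}e^{\varepsilon v}\big]\lesssim L^{6-3d}e^{2\varepsilon(|\tb|-L)}.
\end{equation}
Since $d\geq3$, this implies
$$\E\sum_{\tb}e^{-3\varepsilon(|\tb|-L)_+}\|D_{\tb}\Xi\|_2^2\lesssim L^{5-2d}\leq L^{-1}.$$
By the Cauchy-Schwarz inequality and the definition of $\mathcal U$, we get $\E\sup_{u\in\mathcal U}|\Ec[\Xi u(Y)]|\lesssim\sigma$. The products $\Phi_\pm$ contribute at most $\sigma$ each. So \eqref{width} gives $\sigma\gtrsim\delta J\asymp L^{d/2}$.
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorems \ref{main-q} and \ref{main-inf}\textup{(i)}]
By (A2) we have $\|f_\xi\|_{S^r_{p,\theta}A}\lesssim b^{rL}J^{1/\theta}$. Choose $L$ minimal with $n\leq cJb^L$, so that $n\asymp Jb^L$. Proposition \ref{lower}(i) gives the lower bound $n^{-r}J^{r+1/2-1/\theta}$. The choices $J=1$ and $J\asymp L^{d-1}$ prove Theorem \ref{main-q}.

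For $q=\infty$ the choice $J=1$ gives the first entry in \eqref{alpha}. Part (ii) gives the second entry for $d=2$. For $d\geq3$ we multiply the bivariate test function by $\chi(y_3)\cdots\chi(y_d)$ and restrict the approximant to the plane $y_3=\dots=y_d=1$. Part (iii) gives the third entry, which for $d=2$ equals the second. Under the assumptions of Theorem \ref{main-inf}(i), the fourth entry does not exceed the maximum of the others.
\end{proof}

\subsection{Small smoothness in the uniform norm}
In Theorem \ref{main-inf}(ii) we have $\alpha=(d-1)(1-1/\theta)+r$. Here we use test functions with high peaks at random places, and we count the approximants after restriction to a random Cantor set.

\begin{proof}[Proof of the lower estimate in Theorem \ref{main-inf}\textup{(ii)}]
Fix a large $G$. In this proof $b=2^G$ and $\beta=b/2$. Let $\omega=(\omega_{i,t})$ and $z=(z_{i,t})$, $1\leq i\leq d$, $t\in\N$, consist of independent uniform digits in $\{0,1\}$ and $\{0,\dots,\beta-1\}$, respectively. The point $\y(\omega,z)$ with coordinates $\sum_t(\beta\omega_{i,t}+z_{i,t})b^{-t}$ is uniform in $[0,1]^d$. For fixed $\omega$ let $E_\omega$ be its range, and let $\|\cdot\|_\omega$ be the uniform norm on $E_\omega$. This set meets $O(\beta^{|\jb|/G})$ dyadic boxes of level $\jb$, and it meets a given one with probability $O(2^{-|\jb|/G})$. By exponential decay, for every $\varepsilon>0$,
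\begin{equation}\label{thin}
\sum_{\kb}\|s_{\jb,\kb}\|_\omega\lesssim\beta^{|\jb|/G},\qquad \E\|s_{\jb,\kb}\|_\omega^\varepsilon\leq C_\varepsilon2^{-|\jb|/G}.
\end{equation}

Let $L$ be large, let $J\asymp L^{d-1}$ be the number of $\tb\in\N_0^d$ with $|\tb|=L$, and let $T=\lfloor\eta\beta^L\rfloor$ with a small $\eta>0$. Take independent copies $z^1,\dots,z^T$ of $z$. Fix $\chi_0\in C_c^\infty((0,1)^d)$ with $0\leq\chi_0\leq1$ and $\int\chi_0\geq1/2$. For every $\tb$ with $|\tb|=L$, put a rescaled copy of $\chi_0$ on each $b$-adic box with sides $b^{-t_i}$ whose $z$-digits agree with those of at least one $z^k$. Let $f$ be the sum of these copies. It does not depend on $\omega$, and by (A2) its norm is $O(b^{rL}J^{1/\theta})$.

We claim that $\sigma_n(f)_\infty\geq J/100$ for some realization of $f$, where $n=b^LL^{1-21d/G}$. This gives the lower bound $n^{-r}(\log n)^{\alpha-21dr/G}$, which suffices by monotonicity in $n$. Suppose instead that each of the finitely many realizations has an $n$-term approximant $g$ with error less than $J/100$.

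\emph{Step 1. The peaks.} The variable $f(\y(\omega,z^k))$ lies in $[0,J]$ and has mean at least $J/2$. So it is at least $J/4$ with probability at least $1/3$. With probability at least $1/6$, this happens for at least $T/6$ indices $k$.

Let $\tau_i$ be the number of common initial digits of $z$ and $z^k$ in coordinate $i$. Let $\mathcal N_k$ be the number of $\tb\leq\taub$ with $|\tb|=L$. Then $f(\y(\omega,z))\leq\sum_k\mathcal N_k$, and the $\mathcal N_k$ are independent. For $\delta=\frac12(L+1)^{2-d}$ we have $\delta\mathcal N_k\leq\frac12(|\taub|-L+1)_+$. Since the $\tau_i$ are geometric,
$$
\E e^{\delta\mathcal N_k}-1\leq\delta\sum_{|\tb|=L}\E\big[1_{\{\taub\geq\tb\}}e^{(|\taub|-L+1)/2}\big]\leq C\delta J\beta^{-L}\leq C'L\beta^{-L}.
$$
Hence $\Pp(\sum_k\mathcal N_k\geq J/8)\leq e^{C'\eta L-\delta J/8}\leq e^{-2cL}$ for small $\eta$. With probability $1-o(1)$, the set $\{z:f(\y(\omega,z))\geq J/8\}$ therefore has measure at most $e^{-cL}$.

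\emph{Step 2. Counting the approximants.} Expand $g$ as in Lemma \ref{local}, with coefficients $O(J)$. Put $L_{\jb}=L+|\jb|$ and call $(\jb,\kb)$ \emph{visible} if $\|s_{\jb,\kb}\|_\omega\geq L_{\jb}^{-4d}$. Remove the invisible terms and round the other coefficients to multiples of $L_{\jb}^{-d-1}$. Since $\sum_{\kb}|s_{\jb,\kb}|^{1/2}\leq C$, the resulting function $\tilde g$ satisfies
$$\|g-\tilde g\|_\omega\lesssim\sum_{\jb}\big(JL_{\jb}^{-2d}+L_{\jb}^{-d-1}\big)\lesssim1 .$$
By \eqref{thin}, level $\jb$ has $O(L_{\jb}^{6d}\beta^{|\jb|/G})$ pairs consisting of a visible index and a possible rounded coefficient. Give each pair the cost $w_{\jb}=\big(\log(\beta^{|\jb|/G-L}L_{\jb}^{8d})\big)_+$. For large $L$ the sum of $e^{-w_{\jb}}$ over all pairs is at most $\beta^L$. So the number of sets of pairs with total cost at most $\Theta$ does not exceed $e^\Theta\prod(1+e^{-w_{\jb}})\leq e^{\Theta+\beta^L}$.

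By Markov's inequality and \eqref{thin}, an index is visible with probability at most
$$CL_{\jb}^{4d/G}\,2^{-|\jb|/G}\,\|s_{\jb,\kb}\|_{L_\infty(\Omega)}^{1/(2G)}.$$
If $w_{\jb}>0$, then $2^{L-|\jb|/G}\leq L_{\jb}^{16d/G}$. By Lemma \ref{local}, the expected cost of $\tilde g$ is thus at most
$$
Cn\sup_{\jb}L_{\jb}^{4d/G}2^{-|\jb|/G}w_{\jb}\lesssim n2^{-L}L^{20d/G}\log L=o(TL).
$$
So with probability $1-o(1)$ the function $\tilde g$ belongs to a family of $e^{o(TL)}$ functions which depends only on $\omega$.

\emph{Step 3. Conclusion.} With probability at least $1/6-o(1)$ this family has a member $\tilde g$ for which $\{z:\tilde g(\y(\omega,z))\geq J/5\}$ has measure at most $e^{-cL}$ and contains at least $T/6$ of the $z^k$. But the $z^k$ are independent of $\omega$. By a union bound this event has probability at most $e^{o(TL)}2^Te^{-cTL/6}$, which tends to zero. This contradiction proves the claim.
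\end{proof}

\subsection{Discussion and special cases}
We turn to the Sobolev spaces $S^r_pW=S^r_{p,2}F$. Theorems \ref{main-q} and \ref{main-inf} contain the following sharp form of \cite[Corollary 4.8]{DU2}.

\begin{cor}\label{sob}
Let $1<p,q<\infty$ and $\max\{1/p,1/2\}<r<2m$. Then
$$
\sigma_n(S^r_pW,\cB)_q\asymp n^{-r}(\log n)^{(d-1)r},\qquad \sigma_n(S^r_pW,\cB)_\infty\asymp n^{-r}(\log n)^{(d-1)r+1/2}.
$$
\end{cor}

For $r=2m$ the upper bound $n^{-2m}(\log n)^{(d-1)(2m+1)}$ was proved in \cite[Theorem 4.6]{DU2}. It was left open there whether the jump in the exponent is sharp.

\begin{satz}\label{limit}
Let $1<p,q<\infty$. Then
\begin{gather*}
\sigma_n(S^{2m}_pW,\cB)_q\asymp n^{-2m}(\log n)^{(d-1)(2m+1/2)},\\
\sigma_n(S^{2m}_pW,\cB)_\infty\lesssim n^{-2m}(\log n)^{(d-1)(2m+1/2)+1/2},
\end{gather*}
and the last estimate is sharp for $d=2$.
\end{satz}

\begin{proof}
By (A1), the estimate \eqref{coef} holds with $r=2m$ and $\theta=\infty$. So Subsection \ref{upper} gives the upper bounds. For the lower bounds apply Proposition \ref{lower}(i) and (ii) with $J\asymp L^{d-1}$ and $n\asymp Jb^L$ to the smooth function $b^{-2mL}f_*$, which does not depend on $L$.
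\end{proof}

Comparison with Corollary \ref{sob} shows that the exponent jumps at $r=2m$ for all $d\geq2$ and $1<q\leq\infty$. For $q=\infty$ and $d\geq3$ this already follows from the lower bound in $L_2$. The bound of \cite{DU2} is attained in this range only for $d=2$ and $q=\infty$.

\begin{rem}
Our approximants are not partial sums of \eqref{exp}. For $q=\infty$ they are sums of $n$ of its terms with positive weights, so they can be stored as $O(n)$ function values and $n$ weights. As in \cite{By,DU2}, selecting the terms requires more information about $f$ than is finally stored.
\end{rem}

\begin{rem}
Three questions remain open. We have no lower estimates for $q\leq1$. In Theorem \ref{main-inf}(ii) a factor $(\log n)^{o(1)}$ is undetermined. In Theorem \ref{limit} with $q=\infty$ and $d\geq3$, our bounds differ by $(\log n)^{1/2}$.
\end{rem}

\appendix
\section{Definitions and auxiliary statements}

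\subsection{Spaces with mixed smoothness}
Let $f=\sum_{\jb\in\N_0^d}\delta_{\jb}[f]$ be the tensor product Littlewood-Paley decomposition on $\R^d$. The quasi-norms of $S^r_{p,\theta}B$ and $S^r_{p,\theta}F$ are those of the sequence $(2^{r|\jb|}\delta_{\jb}[f])_{\jb}$ in $\ell_\theta(L_p)$ and $L_p(\ell_\theta)$, respectively. Multiplication by a function in $C_c^\infty$ is bounded on these spaces, see \cite{NUU}. Let $\chi_{\jb,\kb}$ be the indicator function of $\prod_i2^{-(j_i)_+}[k_i,k_i+1)$.

\smallskip
(A1) Under \eqref{range}, the sequence $\big(2^{r|\jb|}\sum_{\kb}\lambda_{\jb,\kb}(f)\chi_{\jb,\kb}\big)_{\jb}$ has quasi-norm at most $C\|f\|_{S^r_{p,\theta}A}$, in $\ell_\theta(L_p)$ if $A=B$ and in $L_p(\ell_\theta)$ if $A=F$. For $r=2m$ and $1<p<\infty$, its norm in $\ell_\infty(L_p)$ is at most $C\|f\|_{S^{2m}_pW}$. See \cite[Proposition 3.6 and the proof of Theorem 4.6]{DU2} for $m\geq2$ and \cite{By} for $m=1$.

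\smallskip
(A2) Assume \eqref{range} and fix $\phi\in C_c^\infty(\R^d)$. Let $f$ be a sum of distinct functions $\pm\phi(2^{j_1}y_1-k_1,\dots,2^{j_d}y_d-k_d)$ supported in a fixed cube, where $\jb\in\N_0^d$ takes $J$ values, all with $|\jb|=v$. Then $\|f\|_{S^r_{p,\theta}A}\lesssim2^{rv}J^{1/\theta}$. This is a special case of the atomic decomposition theorem in \cite{Vy}, which needs no moment conditions in this range.

\subsection{Spline wavelets}
Let $\psi\in V_1$ be the compactly supported Chui-Wang wavelet of order $2m$, see \cite{CW}. Put $\psi_{j,k}=\psi(2^j\cdot-k)$ for $j\geq0$ and $\psi_{-1,k}=N(\cdot-k)$.

\smallskip
(A3) Every $f\in L_2(\R)$ equals $\sum2^{j_+}\langle f,\psi^*_{j,k}\rangle\psi_{j,k}$. The dual functions are formed in the same way from two exponentially decaying functions, and $\psi^*_{j,k}\perp V_j\cap L_2$ for $j\geq0$. For $1<q<\infty$ the tensor products satisfy the Littlewood-Paley inequality (see \cite{DKT})
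$$\Big\|\sum c_{\jb,\kb}\psi_{\jb,\kb}\Big\|_{L_q}\lesssim\Big\|\Big(\sum|c_{\jb,\kb}|^2\chi_{\jb,\kb}\Big)^{1/2}\Big\|_{L_q}.$$
If all supports meet $K$, the right side is at most $C(\sum_{\jb}\sup_{\kb}|c_{\jb,\kb}|^2)^{1/2}$.

\subsection{Probabilistic inequalities}

\

(A4) Martingale differences satisfy $\|\sum_td_t\|_s^2\leq C_s\sum_t\|d_t\|_s^2$ for $2\leq s<\infty$. This follows from Burkholder's inequality \cite{Bu} and Minkowski's inequality.

\smallskip
(A5) Let $\xi_i$ be independent uniform signs and let $\phi_i$ be $1$-Lipschitz functions with $\phi_i(0)=0$. For every bounded set $\mathcal W\subset\R^k$ one has \cite[Theorem 4.12]{LT}
$$\E\sup_{w\in\mathcal W}\Big|\sum_i\xi_i\phi_i(w_i)\Big|\leq2\,\E\sup_{w\in\mathcal W}\Big|\sum_i\xi_iw_i\Big| .$$

\end{document}
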